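# A dimension-free Besov–Sobolev embedding with optimal target for subelliptic diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under the generalized curvature-dimension inequality CD$(0,\rho_2,\kappa,d)$, Baudoin and Kim bounded $\|f\|_q$ by the $L^p$ norm of the gradient and a negative Besov norm. We replace $L^q$ by the optimal target space. We also extend the inequality to the whole Cohen–Dahmen–Daubechies–DeVore range of exponents, with constants independent of the dimension, and we allow $d=\infty$. The main step is a pair of weak-type estimates at $p=1$, proved from a reverse Poincaré inequality without any doubling assumption.

## 1. Introduction

### Setting

As in [BK], $\mathbb M$ is a connected manifold with a smooth measure $\mu$, and $L$ is a symmetric, locally subelliptic diffusion operator with $L1=0$. Write $|\nabla f|=\sqrt{\Gamma(f)}$. We assume that there are cutoffs $h_k\in C_0^\infty$ with $0\le h_k\nearrow1$ and $\|\nabla h_k\|_\infty\to0$, and that $P_t=e^{tL}$ satisfies $P_t1=1$. The heat kernel is $p_t(x,y)$.

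The space $W^{1,p}$ is the closure of $C_0^\infty$ for the norm $\|f\|_p+\|\nabla f\|_p$. It contains every smooth function of finite norm, and it is stable under truncation.

Our only curvature hypothesis is the reverse Poincaré inequality with a constant $K\ge1$:

$$
t\,\Gamma(P_tg)\le K^2\big(P_t(g^2)-(P_tg)^2\big),\qquad t>0. \tag{RP}
$$

It extends from $g\in C_0^\infty$ to $g\in L^\infty$ by bounded a.e. approximation and lower semicontinuity. It holds in the following cases.

- Under the hypotheses (H.1)–(H.3) of [BK] and CD$(0,\rho_2,\kappa,\infty)$, with $K^2=1+\kappa/\rho_2$ [BB1, Proposition 3.2]. In particular $K^2=3$ works for all Heisenberg groups.
- On complete weighted manifolds with $\mathrm{Ric}+\mathrm{Hess}\,V\ge0$, with $K=1$ [BGL]. These need not be doubling.
- On every Carnot group [BB2].

### Known results

For $\sigma<0$ put $[f]_\sigma=\sup_{t>0}t^{-\sigma/2}\|P_tf\|_\infty$. The main theorem of [BK], which extends Ledoux's theorem [Le], states that under CD$(0,\rho_2,\kappa,d)$ with $d<\infty$,

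$$
\|f\|_q\le C(p,q,\rho_2,\kappa,d)\,\|\nabla f\|_p^{\theta}\,[f]_{\theta/(\theta-1)}^{1-\theta},
\qquad 1\le p<q<\infty,\quad \theta=p/q. \tag{1}
$$

Related Lebesgue-norm inequalities on manifolds and Dirichlet spaces are in [Ba, AB]. The following stronger results are known at the critical exponent $p=1$.

**Euclidean space.** Using wavelets, Cohen, Dahmen, Daubechies and DeVore [CDDD] proved
$$\|f\|_{B^s_{q,q}}\le C_n\|f\|_{BV}^\theta\|f\|_{B^\sigma_{r,r}}^{1-\theta}\qquad\text{for }\sigma\notin[1/r,1].$$
For $1/r\le\sigma<1$ this fails already on the line [BM]. Brezis, Seeger, Van Schaftingen and Yung [BSVY] proved the corresponding weak-type estimates for differences, reducing to dimension one by rotations.

**Lie groups.** On stratified groups and groups of polynomial growth, Chamorro [Ch] proved (1). For $s>0$ and $p=1$ he obtained a weak-type version, with $\|(-L)^{s/2}f\|_{L^{q,\infty}}$ on the left.

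**Doubling spaces.** Dai et al. [D+] and Hytönen, Yang, Yuan and Zhao [HYYZ] extended the estimates of [BSVY], in the optimal range, to complete doubling spaces with a Poincaré inequality. Their constants depend on the doubling and Poincaré constants.

### Results

Fix an integer $m\ge1$ and let $Q_t=(P_t-P_{2t})^m$. Define the Besov and Triebel–Lizorkin seminorms

$$
\|f\|_{B^s_q}=\Big(\int_0^\infty\big(t^{-s/2}\|Q_tf\|_q\big)^q\frac{dt}t\Big)^{1/q},\qquad
\|f\|_{F^s_{q,1}}=\Big\|\int_0^\infty t^{-s/2}|Q_tf|\frac{dt}t\Big\|_q ,
$$

with a supremum in the first when $q=\infty$. Given $1\le p<q<r\le\infty$ and $\sigma\in\mathbb R$, define $\theta,s,\gamma,b$ by

$$
\frac1q=\frac\theta p+\frac{1-\theta}r,\qquad s=\theta+(1-\theta)\sigma,\qquad
\gamma=\frac{\sigma-1}{1/p-1/r},\qquad b=1+\frac\gamma p .
$$

On $\mathbb M\times(0,\infty)$ put

$$
Uf(x,t)=t^{-b/2}Q_tf(x),\qquad d\nu=t^{\gamma/2}\,d\mu\,\frac{dt}t,\qquad
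\|f\|_Y=\int_0^\infty\nu\{|Uf|>\lambda\}^{1/q}\,d\lambda .
$$

Thus $\|f\|_Y$ is the Lorentz norm of $Uf$ in $L^{q,1}(\nu)$.

**Theorem 1.** Suppose $\sigma\ne1$ if $p>1$, and $\sigma\notin[1/r,1]$ if $p=1$. If $p<2$, assume (RP). Then every $f\in W^{1,p}$ with $\|f\|_{B^\sigma_r}<\infty$ satisfies

$$
\|f\|_{B^s_q}+\|f\|_{F^s_{q,1}}\le C\|f\|_Y\le C'\,\|\nabla f\|_p^\theta\,\|f\|_{B^\sigma_r}^{1-\theta}. \tag{2}
$$

The constants depend only on $p,q,r,\sigma,m$, and on $K$ when $p<2$.

**Corollary 2.** Let $r=\infty$, $\sigma<0$ and $s\ge0$. If $p<2$, assume (RP). With the same dependence of the constant, every $f\in W^{1,p}$ with $[f]_\sigma<\infty$ satisfies

$$
\|(-L)^{s/2}f\|_q\le C\|\nabla f\|_p^{p/q}\,[f]_\sigma^{1-p/q}.
$$

The case $s=0$ is (1). On stratified groups with Haar measure, the case $p=1$, $s>0$ upgrades Chamorro's weak-type inequality to strong type.

For the endpoint estimates, write $\delta f(x,y)=f(x)-f(y)$ and $dJ_t=p_t(x,y)\,d\mu(x)\,d\mu(y)$.

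**Theorem 3.** Assume (RP), and let $f\in W^{1,1}$.

(a) There is an absolute constant $C$ such that, for every nonincreasing function $t:(0,\infty)\to(0,\infty)$,

$$
\int_0^\infty \frac{J_{t(u)}\{|\delta f|>u\}}{\sqrt{t(u)}}\,du\le CK^{5/3}\|\nabla f\|_1 .
$$

(b) If $\gamma,\lambda>0$ and $a(t)=\lambda t^{\gamma/2}$, then

$$
\int_0^\infty a(t)\,\mu\{|Q_tf|>a(t)\sqrt t\}\,\frac{dt}t\le C(\gamma,m,K)\|\nabla f\|_1 .
$$

Finally, in the setting of [BK], $\|\cdot\|_Y$ is the largest seminorm that can stand on the left of (1).

**Theorem 4.** Assume the hypotheses of [BK], with CD$(0,\rho_2,\kappa,d)$ and $d<\infty$. Let $r=\infty$ and $-2m<\sigma<0$. Let $\|\cdot\|_X$ be a $[0,\infty]$-valued seminorm on $L^p$ that is lower semicontinuous for convergence in $L^p+L^\infty$. Suppose that
$$\|g\|_X\le\|\nabla g\|_p^\theta[g]_\sigma^{1-\theta}$$
for all $g\in W^{1,p}$ with $[g]_\sigma<\infty$. Then $\|f\|_X\le C\|f\|_Y$ for all $f\in L^p$ with $[f]_\sigma<\infty$. Here $C$ may depend on $d$.

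### What is new

Theorem 1 strengthens the left side of (1). The gain is strict, since already on $\mathbb R^n$ the space $F^0_{q,1}$ is smaller than $L^q$. The theorem also covers the full range of [CDDD], has constants free of the dimension, and needs no curvature assumption for $p\ge2$.

The substance is the case $p=1$. Removing $d$ from (1) alone is easy, and the case $p>1$ of (2) is a Marcinkiewicz argument. On doubling Poincaré spaces, estimates in the spirit of Theorem 3 with doubling-dependent constants are due to [D+, HYYZ]. To my knowledge, Theorem 3 is the first such estimate under a curvature condition that is dimension-free or that applies without doubling. Its proof replaces covering arguments by a decomposition of the measure $|\nabla f|\mu$ according to capacity.

## 2. Preliminaries

We use two theorems of Stein [St] on symmetric Markov semigroups. Their constants do not depend on the semigroup:

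$$
\|LP_tg\|_\ell\le C_\ell\,t^{-1}\|g\|_\ell\quad(1<\ell<\infty),\qquad
\big\|\sup_{t>0}|P_tg|\big\|_2\le C\|g\|_2. \tag{3}
$$

**Duality.** For $F\in C_0^\infty$, bounded $h$ and $0\le t<t'$, integration by parts gives

$$
\Big|\int h\,(P_tF-P_{t'}F)\,d\mu\Big|\le\int_t^{t'}\!\!\int|\nabla P_\tau h|\,|\nabla F|\,d\mu\,d\tau. \tag{4}
$$

Since $Q_t$ is a linear combination of the operators $P_{it}-P_{(i+1)t}$ with $m\le i<2m$,

$$
\Big|\int h\,Q_tF\,d\mu\Big|\le C_m\int_t^{2mt}\!\!\int|\nabla P_\tau h|\,|\nabla F|\,d\mu\,d\tau. \tag{5}
$$

Under (RP) we have $|\nabla P_\tau h|\le K\tau^{-1/2}\|h\|_\infty$. Both inequalities then extend to $F\in W^{1,1}$, and $\|Q_tF\|_1\le C_mK\sqrt t\,\|\nabla F\|_1$.

**Reproducing formula.** Let $R_t$ be $Q_t$ or $Q_t^2$. Write $R_t=\sum_{i\ge1}c_iP_{it}$, so that $\sum c_i=0$. Then

$$
\int_\varepsilon^N R_tf\,\frac{dt}t=\Phi_\varepsilon f-\Phi_Nf,\qquad
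\Phi_a=-\sum_ic_i\int_1^iP_{az}\frac{dz}z. \tag{6}
$$

If $f\in L^p$ with $p<\infty$, then $\Phi_\varepsilon f\to cf$ in $L^p$ as $\varepsilon\to0$, where
$$c=-\sum_i c_i\log i=\int_0^\infty\sum_i c_ie^{-iz}\,\frac{dz}z>0.$$

**Two elementary inequalities.** On any measure space, put $\|G\|_{\ell,1}=\int_0^\infty\operatorname{meas}\{|G|>\lambda\}^{1/\ell}d\lambda$. Let $1\le\ell_0<\ell<\ell_1\le\infty$ and $1/\ell=\alpha/\ell_0+(1-\alpha)/\ell_1$. Minkowski's inequality and a splitting of the $\lambda$-integral give

$$
\|G\|_\ell\le\|G\|_{\ell,1}\le C\|G\|_{\ell_0,\infty}^\alpha\|G\|_{\ell_1,\infty}^{1-\alpha}. \tag{7}
$$

If $0\le W(t)\le1$, $\gamma\ne0$ and $\ell\ge1$, then

$$
\int_0^\infty t^{\gamma/(2\ell)}W\frac{dt}t\le C\Big(\int_0^\infty t^{\gamma/2}W\frac{dt}t\Big)^{1/\ell}. \tag{8}
$$

Indeed, with $z=t^{\gamma/2}$ this reduces to $\int z^{1/\ell-1}W\,dz\le\ell(\int W\,dz)^{1/\ell}$, which holds because $z^{1/\ell-1}$ is nonincreasing.

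**Lemma 5.** For $1<\ell\le2$, with no curvature assumption:

(i) $\|\nabla P_th\|_\ell\le C_\ell\,t^{-1/2}\|h\|_\ell$ for $h\in L^1\cap L^\infty$.

(ii) $\|\delta P_Tg\|_{L^\ell(J_t)}\le C_\ell\min(1,\sqrt{t/T})\,\|g\|_\ell$ for $g\in L^\ell$.

*Proof.* (i) This is the argument of Coulhon and Duong [CD]. We may take $h\ge0$ and $h\not\equiv0$, so that $v=P_th>0$. Test $Lv$ against $(v+\varepsilon)^{\ell-1}-\varepsilon^{\ell-1}$ and let $\varepsilon\to0$. This gives
$$(\ell-1)\int v^{\ell-2}\Gamma(v)\,d\mu\le\|v\|_\ell^{\ell-1}\|Lv\|_\ell.$$
By Hölder's inequality, $\|\nabla v\|_\ell^2\le\|v\|_\ell^{2-\ell}\int v^{\ell-2}\Gamma(v)\,d\mu$. Now apply (3).

(ii) We use uniform convexity, as in the theory of nonlinear spectral gaps [MN]. In every $L^\ell$ space, [BCL] gives
$$\|X\|^2+(\ell-1)\|X'\|^2\le\tfrac12\big(\|X+X'\|^2+\|X-X'\|^2\big).$$
Apply this in $L^\ell(J_t)$ to $X=(h(x)+h(y))/2$ and $X'=\delta h/2$, where $h=P_Tg$. The right side equals $\|h\|_\ell^2$. By Jensen's inequality,
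$$\|X\|\ge\tfrac12\|h+P_th\|_\ell\ge\|h\|_\ell-\tfrac12\|h-P_th\|_\ell\ge0.$$
Hence $(\ell-1)\|\delta h\|^2\le4\|h\|_\ell\|h-P_th\|_\ell$. Finally, $\|h-P_th\|_\ell\le C\min(1,t/T)\|g\|_\ell$ by (3). ∎

The next lemma is an exhaustion argument of the kind used for the Hahn decomposition.

**Lemma 6.** Let $\pi$ be a finite Borel measure on $\mathbb M$. Let $c_1,\dots,c_n$ be countably subadditive $[0,\infty]$-valued functions on Borel sets. There is a Borel partition $S_1,\dots,S_{n+1}$ of $\mathbb M$ such that:

- for $j\le n$, either $S_j=\emptyset$ or $c_j(S_j)<\pi(S_j)$;
- for $j\ge2$, every nonempty Borel set $T\subset S_j$ satisfies $\pi(T)\le c_{j-1}(T)$.

*Proof.* Suppose $S_1,\dots,S_{j-1}$ have been chosen. In their complement, take a maximal disjoint family of Borel sets $T$ with $\pi(T)>c_j(T)$. Each has positive measure, so the family is countable. Let $S_j$ be its union. Subadditivity gives the first property. By maximality, $\pi\le c_j$ on subsets of what remains. Let $S_{n+1}$ be the final remainder. ∎

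**Reduction to test functions.** If $f_n\to f$ in $L^p$, then for each $t$ we have $\delta f_n\to\delta f$ in $J_t$-measure and $Q_tf_n\to Q_tf$ in $\mu$-measure. By Fatou's lemma, it suffices to prove Theorem 3, and the estimate (14) below, for $f\in C_0^\infty$.

In Sections 3 and 4 we take such an $f$, and put $\pi=|\nabla f|\mu$ and $M_j=\pi(S_j)$. Thus $\sum_jM_j=\|\nabla f\|_1$.

## 3. Proof of Theorem 3(a)

In this section all constants $C$ are absolute. It suffices to prove

$$
\sum_{k=1}^n\frac{u_k}{\sqrt{t_k}}\,J_{t_k}\{|\delta f|>u_k\}\le CK^{5/3}\|\nabla f\|_1 \tag{9}
$$

for finite positive sequences with $u_{k+1}\le u_k/2$ and $t_{k+1}\ge t_k$. Indeed, one then applies (9) to finite segments of the sequences $u_k=z2^{-k}$, $t_k=t(u_k)$, $k\in\mathbb Z$, and integrates against $dz/z$ over $[1,2]$.

Define

$$
\operatorname{cap}_t(S)=\inf\big\{\|\nabla w\|_1+t^{-1/2}\|w\|_1:\ w\in W^{1,1},\ w\ge\mathbf 1_S\text{ a.e.}\big\}.
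$$

This is monotone in $S$ and nonincreasing in $t$. It is countably subadditive, as one sees by summing competitors. Apply Lemma 6 with $c_j=u_j\operatorname{cap}_{t_j}$.

Fix $k$, write $t=t_k$ and $u=u_k$, and set

$$
R=R_k=\sum_{j=1}^{n+1}2^{-|j-k|/4}M_j,\qquad Z=\sqrt t\,R/u .
$$

**Step 1: removing the sets $S_j$ with $j\le k$.** Each such $S_j$ has a competitor $w_j$ for $\operatorname{cap}_{t_j}$ of cost at most $M_j/u_j$. Put $w=\min(1,\sum_{j\le k}w_j)$. Then $w=1$ a.e. on $S_1\cup\dots\cup S_k$. Since $t_j\le t$ and $u_j\ge2^{k-j}u$,

$$
\|\nabla w\|_1+t^{-1/2}\|w\|_1\le R/u .
$$

Let $\varphi:\mathbb R\to[-1,1]$ be smooth, with $\varphi(0)=0$ and $|\varphi'|\le1/u$. Put $F=(1-w)\varphi(f)$. Then $F\in W^{1,1}$, $|F|\le1$, and

$$
|\nabla F|\le|\nabla w|+u^{-1}|\nabla f|\sum_{j>k}\mathbf 1_{S_j}. \tag{10}
$$

We will bound the finite quantity

$$
E=\int F(F-P_tF)\,d\mu=\frac12\int(\delta F)^2\,dJ_t .
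$$

**Step 2: the sets $S_j$ with $j>k$.** For $0<\tau\le t$ let $v_\tau=P_\tau(F^2)-(P_\tau F)^2$. This function is smooth and takes values in $[0,1]$. By (RP), $|\nabla v_\tau|\le3K\tau^{-1/2}$. By the spectral theorem and $1-e^{-2\tau\lambda}\le2(1-e^{-t\lambda})$,

$$
\int v_\tau\,d\mu=\int F(F-P_{2\tau}F)\,d\mu\le2E .
$$

For $y>0$, the competitor $v_\tau^2/y^4$ therefore gives

$$
\operatorname{cap}_\tau\{\sqrt{v_\tau}>y\}\le y^{-4}(6K+1)\tau^{-1/2}\int v_\tau\,d\mu\le14K\tau^{-1/2}E\,y^{-4}.
$$

If $j>k$, then $t_{j-1}\ge\tau$. The second property in Lemma 6 yields

$$
\int_{S_j}\sqrt{v_\tau}\,d\pi\le\int_0^\infty\min\big(M_j,\,14Ku_{j-1}\tau^{-1/2}E\,y^{-4}\big)\,dy
\le CM_j^{3/4}\big(Ku_{j-1}\tau^{-1/2}E\big)^{1/4}.
$$

We have $M_j\le2^{(j-k)/4}R$ and $u_{j-1}\le2^{1-(j-k)}u$. Hence
$$M_j^{3/4}u_{j-1}^{1/4}\le C\,2^{-(j-k)/16}R^{3/4}u^{1/4}.$$
Summing over $j>k$ and using (10), we obtain

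$$
\int\sqrt{v_\tau}\,|\nabla F|\,d\mu\le\frac Ru+C\Big(\frac Ru\Big)^{3/4}\big(K\tau^{-1/2}E\big)^{1/4}.
$$

**Step 3: absorption.** By (4) with $h=F$, and by (RP),

$$
E\le K\int_0^t\tau^{-1/2}\int\sqrt{v_\tau}\,|\nabla F|\,d\mu\,d\tau\le2KZ+CK^{5/4}Z^{3/4}E^{1/4}.
$$

Thus $E\le CK^{5/3}Z$. Since $\varphi(f)=F+w\varphi(f)$ and $\|w\varphi(f)\|_2^2\le\|w\|_1\le Z$,

$$
\int\big(\delta(\varphi\circ f)\big)^2dJ_t\le4E+8Z\le CK^{5/3}Z. \tag{11}
$$

**Step 4: averaging over $\varphi$.** For $0\le\xi\le1/u$, apply (11) to $\varphi(z)=\frac12\sin\xi z$ and to $\varphi(z)=\frac12(1-\cos\xi z)$. Adding the two results gives

$$
\int\big(1-\cos(\xi\,\delta f)\big)\,dJ_t\le CK^{5/3}Z .
$$

Average over $\xi\in[0,1/u]$. The function $1-(\sin z)/z$ is nonnegative, and it exceeds $1/7$ for $|z|\ge1$. Hence $J_t\{|\delta f|>u\}\le CK^{5/3}Z$.

So the $k$-th term of (9) is at most $CK^{5/3}R_k$. Since $\sum_kR_k\le C\sum_jM_j$, this proves (9). ∎

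## 4. Proof of Theorem 3(b)

Let $0\le\phi\le1$ be integrable, and let $0<\tau\le T/2$. The usual variance identity and (RP) give

$$
P_\tau\big((P_{T-\tau}\phi)^2\big)-(P_T\phi)^2=2\int_0^\tau P_z\Gamma(P_{T-z}\phi)\,dz\le4K^2\tau/T .
$$

By Chebyshev's inequality for the probability measure $p_\tau(x,\cdot)\mu$, for every $\eta>0$,

$$
P_\tau\mathbf 1_{\{P_{T-\tau}\phi\le\eta/2\}}\le\frac{16K^2\tau}{\eta^2T}
\qquad\text{on }\{P_T\phi\ge\eta\}. \tag{12}
$$

Let $D\ge4$ be a large constant, depending only on $K$ and $m$. We claim that

$$
\sum_{k=1}^na_k\,\mu(A_k)\le C\|\nabla f\|_1,\qquad A_k=\{|Q_{t_k}f|>a_k\sqrt{t_k}\}, \tag{13}
$$

for finite positive sequences with $t_{k+1}\le D^{-4}t_k$ and $a_{k+1}\le D^{-4}a_k$. This implies (b): choose $\Lambda$ with $\min(\Lambda,\Lambda^{\gamma/2})\ge D^4$, take $t_k=z\Lambda^{-k}$ and $a_k=a(t_k)$, and integrate against $dz/z$ over $[1,\Lambda]$.

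Define

$$
\mathcal H_t(S)=\inf\Big\{\int\phi\,d\mu:\ 0\le\phi\le1,\ P_t\phi\ge\tfrac12\text{ on }S\Big\}.
$$

This is monotone in $S$. It is countably subadditive, as one sees by taking suprema of competitors. Apply Lemma 6 with $c_j=a_j\mathcal H_{t_j}$.

For $j\le n$, choose a competitor $\phi_j$ for $\mathcal H_{t_j}(S_j)$ with $\int\phi_j\,d\mu\le M_j/a_j$. By (3), the set $\Omega_j=\{\sup_\tau P_\tau\phi_j>1/4\}$ satisfies $\mu(\Omega_j)\le C\|\phi_j\|_2^2\le CM_j/a_j$.

Fix $k$, and put

$$
R_k=\sum_j2^{-|j-k|}M_j,\qquad A=A_k\setminus\bigcup_{j<k}\Omega_j .
$$

Then $\mu(A)<\infty$ and $a_k\mu(A_k\setminus A)\le CR_k$. By (5) with $h=\mathbf 1_A\operatorname{sgn}Q_{t_k}f$, and by (RP),

$$
a_k\mu(A)\le C_mK\sup_{t_k\le\tau\le2mt_k}\ \sum_jI_j(\tau),\qquad
I_j(\tau)=\int_{S_j}\sqrt{P_\tau\mathbf 1_A}\,d\pi .
$$

We estimate $I_j=I_j(\tau)$ in three ranges.

**The range $j<k$.** Here $\tau/t_j\le2mD^{-4(k-j)}\le1/2$, and $A\subset\{P_{t_j-\tau}\phi_j\le1/4\}$. Apply (12) with $\phi=\phi_j$, $T=t_j$ and $\eta=1/2$. On $S_j$ it gives
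$$P_\tau\mathbf 1_A\le128mK^2D^{-4(k-j)}\le4^{-(k-j)}$$
when $D$ is large. Thus $I_j\le2^{-(k-j)}M_j$.

**The range $j\in\{k,k+1\}$.** Trivially $I_j\le M_j$.

**The range $j\ge k+2$.** Put $i=j-1-k\ge1$, $\eta=D^{-i}$ and $t'=t_{j-1}$, so that $t'\le D^{-4i}\tau$. Let $\psi$ be the indicator of $\{P_{\tau-t'}\mathbf 1_A>\eta/2\}$. Then $\int\psi\,d\mu\le2\mu(A)/\eta$.

Apply (12) to $\mathbf 1_A$, with times $t'$ and $\tau$. On $\{P_\tau\mathbf 1_A\ge\eta\}$ it gives $P_{t'}(1-\psi)\le16K^2D^{-2i}\le1/2$. So $\psi$ is a competitor for $\mathcal H_{t'}$ of this set, and Lemma 6 gives

$$
\pi\big(S_j\cap\{P_\tau\mathbf 1_A\ge\eta\}\big)\le2a_{j-1}\mu(A)/\eta\le2D^{-3i}a_k\mu(A).
$$

Consequently $I_j\le D^{-i/2}M_j+2D^{-3i}a_k\mu(A)$.

Adding the three ranges, we find

$$
a_k\mu(A)\le C_mK\big(2R_k+4D^{-3}a_k\mu(A)\big).
$$

For $D$ large, the last term is absorbed. Hence $a_k\mu(A_k)\le CR_k$, and summing over $k$ proves (13). ∎

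## 5. Proofs of Theorem 1 and Corollary 2

Put $s_\ell=b-\gamma/\ell$. Then $\|Uf\|_{L^\ell(\nu)}=\|f\|_{B^{s_\ell}_\ell}$, and $s_p=1$, $s_q=s$, $s_r=\sigma$. The hypothesis on $\sigma$ says that $\gamma\ne0$, and that $\gamma\notin[-1,0]$ when $p=1$. Write $B=\|f\|_{B^\sigma_r}$.

### The first inequality in (2)

By (7), $\|f\|_{B^s_q}\le\|f\|_Y$. Next,
$$t^{-s/2}|Q_tf|=t^{\gamma/(2q)}\int_0^\infty\mathbf 1_{\{|Uf|>\lambda\}}\,d\lambda.$$
Apply (8) with $\ell=q$ for each $x$ and $\lambda$, and then Minkowski's inequality in $L^q(\mu)$. This gives $\|f\|_{F^s_{q,1}}\le C\|f\|_Y$.

### The second inequality when $p>1$, or when $p=1$ and $\gamma>0$

By (7) with the exponents $p<q<r$, it suffices to prove

$$
\lambda^p\,\nu\{|Uf|>\lambda\}\le C\|\nabla f\|_p^p,\qquad\lambda>0. \tag{14}
$$

For $p=1$ this is Theorem 3(b). For $p=2$, the spectral theorem gives $\|Uf\|_{L^2(\nu)}=c_m\|\nabla f\|_2$.

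In the remaining cases let $p_1=2p$. Let $p_0=1$ if $p<2$, and $p_0=2$ if $p>2$. The bound $\|\nabla P_\tau h\|_{p_i'}\le C\tau^{-1/2}\|h\|_{p_i'}$ holds by (RP) when $p_i=1$, and by Lemma 5(i) otherwise.

Put $g=|\nabla f|$, $a=\lambda t^{\gamma/(2p)}$ and $A_t=\{|Q_tf|>a\sqrt t\}$. Then (5), with $h=\mathbf 1_{A_t}\operatorname{sgn}Q_tf$, gives

$$
a\,\mu(A_t)\le C\|g\mathbf 1_{\{g>a\}}\|_{p_0}\,\mu(A_t)^{1/p_0'}+C\|g\mathbf 1_{\{g\le a\}}\|_{p_1}\,\mu(A_t)^{1/p_1'}.
$$

Hence $\mu(A_t)\le C\int\min\{(g/a)^{p_0},(g/a)^{p_1}\}\,d\mu$. The left side of (14) equals $\int_0^\infty a^p\mu(A_t)\,dt/t$. Changing variables from $t$ to $a$, and using $p_0<p<p_1$, proves (14).

### The second inequality when $p=1$ and $\gamma<-1$

We use a reiteration argument in the spirit of Wolff [Wo]. Put

$$
Vf(x,y,t)=t^{-b/2}\,\delta f(x,y),\qquad d\tilde\nu=t^{\gamma/2}\,dJ_t\,\frac{dt}t .
$$

Since $b=1+\gamma<0$, the function $t(u)=(u/\lambda)^{2/b}$ is decreasing. Theorem 3(a) therefore gives

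$$
\lambda\,\tilde\nu\{|Vf|>\lambda\}=\frac2{|b|}\int_0^\infty\frac{J_{t(u)}\{|\delta f|>u\}}{\sqrt{t(u)}}\,du\le C\|\nabla f\|_1. \tag{15}
$$

Choose $1<q_0<\ell<\min(q,2)$, with $\ell$ so close to $1$ that $0<s_\ell<1$. We first show that

$$
\|\delta f\|_{L^\ell(J_t)}\le C\int_0^\infty\min\big(1,\sqrt{t/T}\big)\|Q_Tf\|_\ell\,\frac{dT}T. \tag{16}
$$

Use (6) with $R_T=Q_T^2$. Since $Q_T^2f=P_Tg_T$ with $\|g_T\|_\ell\le2^m\|Q_Tf\|_\ell$, Lemma 5(ii) bounds $\|\delta(\Phi_\varepsilon f-\Phi_Nf)\|_{L^\ell(J_t)}$ by the right side of (16).

As $\varepsilon\to0$, we have $\delta\Phi_\varepsilon f\to c\,\delta f$ in $L^1(J_t)$. As $N\to\infty$, we have $\delta\Phi_Nf\to0$ in $J_t$-measure. To see the latter, split $f$ into a function of small $L^1$ norm and a function in $L^2$, and apply Lemma 5(ii) with exponent $2$ to the second part. Fatou's lemma now gives (16).

To work with finite quantities, introduce the weight $\omega(t)=\min(t,1/t)^\epsilon$, where $0<\epsilon\le\frac14\min(s_\ell,1-s_\ell)$. Put

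$$
N_z=\|Uf\|_{L^z(\omega\nu)},\qquad\tilde N_z=\|Vf\|_{L^z(\omega\tilde\nu)} .
$$

The bound $\|Q_tf\|_1\le C\sqrt t\,\|\nabla f\|_1$ shows that $N_1<\infty$. Also $N_r\le B$. Hence $N_{q_0}<\infty$.

The following four inequalities hold with constants independent of $\epsilon$.

1. $N_{q_0}\le C\tilde N_{q_0}$. This holds because $\|Q_tf\|_{q_0}\le2^{m-1}\|f-P_tf\|_{q_0}\le2^{m-1}\|\delta f\|_{L^{q_0}(J_t)}$.

2. $\tilde N_{q_0}\le C\|\nabla f\|_1^\alpha\tilde N_\ell^{1-\alpha}$, where $1/q_0=\alpha+(1-\alpha)/\ell$. This follows from (7), (15) and $\omega\le1$.

3. $\tilde N_\ell\le CN_\ell$. This follows from (16), the bound $\omega(t)\le\omega(T)\max(t/T,T/t)^\epsilon$, and Young's inequality on $((0,\infty),dz/z)$. The kernel $z^{-s_\ell/2}\min(1,\sqrt z)\max(z,1/z)^\epsilon$ has integral bounded uniformly in $\epsilon$.

4. $N_\ell\le N_{q_0}^\beta B^{1-\beta}$, where $1/\ell=\beta/q_0+(1-\beta)/r$. This is Hölder's inequality.

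Combine them and absorb the power $N_{q_0}^{\beta(1-\alpha)}$. We get

$$
N_{q_0}\le C\|\nabla f\|_1^{\theta_0}B^{1-\theta_0},\qquad
\theta_0=\frac{\alpha}{1-\beta(1-\alpha)}=\frac{1/q_0-1/r}{1-1/r}.
$$

Letting $\epsilon\to0$ gives the same bound for $\|Uf\|_{L^{q_0}(\nu)}$. Finally, apply (7) with the exponents $q_0<q<r$. The resulting power of $\|\nabla f\|_1$ is $(1/q-1/r)/(1-1/r)=\theta$. This proves Theorem 1. ∎

### Proof of Corollary 2

Clearly $\|f\|_{B^\sigma_\infty}\le2^m[f]_\sigma$. For $0\le s<1$,

$$
(-L)^{s/2}f=c_{s,m}\int_0^\infty t^{-s/2}Q_tf\,\frac{dt}t .
$$

For $s>0$ this is the standard formula for fractional powers. For $s=0$ it follows from (6), because $[f]_\sigma<\infty$ forces $\Phi_Nf\to0$ uniformly. Hence $\|(-L)^{s/2}f\|_q\le C\|f\|_{F^s_{q,1}}$, and Theorem 1 applies. ∎

## 6. Proof of Theorem 4

Here $b=\sigma$, $\gamma=p(\sigma-1)$ and $\theta=p/q$. We use two facts that require $d<\infty$.

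First, $\|\nabla P_th\|_1\le Ct^{-1/2}\|h\|_1$ by [BK, Proposition 2.2].

Second, the Li–Yau inequality [BK, Theorem 2.1] implies $LP_th\ge-Ct^{-1}P_th$ for $0\le h\in C_0^\infty$. Since $\int LP_th\,d\mu=0$, it follows that $\|LP_th\|_1\le Ct^{-1}\|h\|_1$. By density and duality, $\|P_T(I-P_t)\|_{\infty\to\infty}\le Ct/T$. Writing $P_T=P_{T/m}^m$, we conclude that

$$
\|P_TQ_t\|_{\infty\to\infty}\le C\min\big(1,(t/T)^m\big). \tag{17}
$$

Fix $0<\varepsilon<N$. Let $\mathcal E\subset\mathbb M\times(0,\infty)$ have finite $\nu$-measure, let $|G|\le\mathbf 1_{\mathcal E}$, and put

$$
g=\int_\varepsilon^Nt^{\sigma/2}\,Q_tG(\cdot,t)\,\frac{dt}t .
$$

The function $g$ is smooth and lies in $L^1\cap L^\infty$. By (17) and $-2m<\sigma<0$, we have $[g]_\sigma\le C$.

Let $W_t=\sqrt t\,|\nabla Q_tG(\cdot,t)|$. Then $W_t\le C$ by (RP), and $\|W_t\|_1\le C\|G(\cdot,t)\|_1$ by the first fact. By (8),

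$$
|\nabla g|^p\le\Big(\int_\varepsilon^N t^{\gamma/(2p)}W_t\frac{dt}t\Big)^p\le C\int_\varepsilon^N t^{\gamma/2}W_t\frac{dt}t .
$$

Therefore $\|\nabla g\|_p^p\le C\nu(\mathcal E)$. The hypothesis on $X$ gives $\|g\|_X\le C\nu(\mathcal E)^{1/q}$, uniformly in $\varepsilon$ and $N$.

We may assume $\|f\|_Y<\infty$. For $k\in\mathbb Z$, apply this construction to
$$\mathcal E_k=\{2^{k-1}<|Uf|\le2^k\},\qquad G_k=2^{-k}\,Uf\,\mathbf 1_{\mathcal E_k},$$
and call the resulting functions $g_k$. By dominated convergence, $\sum_k2^kg_k=\int_\varepsilon^NQ_t^2f\,dt/t$ in $L^p$. Lower semicontinuity gives

$$
\Big\|\int_\varepsilon^NQ_t^2f\,\frac{dt}t\Big\|_X\le C\sum_k2^k\nu(\mathcal E_k)^{1/q}\le C\|f\|_Y .
$$

By (6) and $[f]_\sigma<\infty$, the integral tends to $cf$ in $L^p+L^\infty$ as $\varepsilon\to0$ and $N\to\infty$. A second use of lower semicontinuity gives $\|f\|_X\le C\|f\|_Y$. ∎

The seminorm $\|\cdot\|_Y$ is itself lower semicontinuous in this sense, by Fatou's lemma. By Theorem 1, a multiple of it satisfies the hypothesis of Theorem 4. Up to equivalence, it is therefore the largest admissible seminorm.

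## References

- [AB] P. Alonso Ruiz, F. Baudoin, *Gagliardo–Nirenberg, Trudinger–Moser and Morrey inequalities on Dirichlet spaces*, arXiv:2001.06157.
- [Ba] N. Badr, *Gagliardo–Nirenberg inequalities on manifolds*, J. Math. Anal. Appl. 349 (2009).
- [BB1] F. Baudoin, M. Bonnefont, *Log-Sobolev inequalities for subelliptic operators satisfying a generalized curvature dimension inequality*, J. Funct. Anal. 262 (2012); arXiv:1106.0491.
- [BB2] F. Baudoin, M. Bonnefont, *Reverse Poincaré inequalities, isoperimetry, and Riesz transforms in Carnot groups*, Nonlinear Anal. 131 (2016).
- [BCL] K. Ball, E. Carlen, E. Lieb, *Sharp uniform convexity and smoothness inequalities for trace norms*, Invent. Math. 115 (1994).
- [BGL] D. Bakry, I. Gentil, M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.
- [BK] F. Baudoin, B. Kim, *Sobolev, Poincaré and isoperimetric inequalities for subelliptic diffusion operators satisfying a generalized curvature dimension inequality*, arXiv:1203.3789.
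- [BM] H. Brezis, P. Mironescu, *Gagliardo–Nirenberg inequalities and non-inequalities: the full story*, Ann. Inst. H. Poincaré C 35 (2018).
- [BSVY] H. Brezis, A. Seeger, J. Van Schaftingen, P.-L. Yung, *Families of functionals representing Sobolev norms*, Anal. PDE 17 (2024), 943–979.
- [CD] T. Coulhon, X. T. Duong, *Riesz transform and related inequalities on noncompact Riemannian manifolds*, Comm. Pure Appl. Math. 56 (2003).
- [CDDD] A. Cohen, W. Dahmen, I. Daubechies, R. DeVore, *Harmonic analysis of the space BV*, Rev. Mat. Iberoamericana 19 (2003), 235–263.
- [Ch] D. Chamorro, *Improved Sobolev inequalities and Muckenhoupt weights on stratified Lie groups*, arXiv:1007.4086; *Some functional inequalities on polynomial volume growth Lie groups*, arXiv:1009.3106.
- [D+] F. Dai et al., *Characterizations and their applications of Sobolev seminorms via lifted sharp maximal functions on complete Poincaré spaces*, Adv. Math. 502 (2026), 111153 (cited as described in [HYYZ]).
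- [HYYZ] T. Hytönen, D. Yang, W. Yuan, Y. Zhao, *Weak-type characterizations of Sobolev and bounded variation spaces on metric measure spaces*, arXiv:2608.24106.
- [Le] M. Ledoux, *On improved Sobolev embedding theorems*, Math. Res. Lett. 10 (2003).
- [MN] M. Mendel, A. Naor, *Nonlinear spectral calculus and super-expanders*, Publ. Math. IHÉS 119 (2014).
- [St] E. M. Stein, *Topics in Harmonic Analysis Related to the Littlewood–Paley Theory*, Princeton, 1970.
- [Wo] T. Wolff, *A note on interpolation spaces*, Lecture Notes in Math. 908, Springer, 1982.
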